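\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Limiting distribution for affine Volterra processes]{Necessary and sufficient conditions for the existence of a limiting distribution for affine Volterra processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when an affine Volterra process on $\R_{\ge0}^m$ with immigration converges in law. The process may have jumps, the immigration needs no moments, and the drift matrix may be critical and reducible. The answer is an explicit integral test. It is sufficient for all completely monotone kernels. Under a mild tail condition on the kernel, the process tends to infinity in probability whenever the test fails. For the fractional kernel of order $\alpha<1$ in the subcritical case, the classical logarithmic moment is replaced by the moment of order $1/(1+\alpha)$. We also characterize, for arbitrary kernels, the existence of critical Hawkes processes without immigration. This disproves a conjecture of Kirchner.
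\end{abstract}

\maketitle
\allowdisplaybreaks

\section{Introduction}

Let $D:=\R_{\ge0}^m$ with $m\ge1$. Informally, an affine Volterra process with state space $D$ is a solution of
\begin{equation}\label{eq:sve}
X_t=x+\int_0^tK(t-s)\,\dd Z_s,
\end{equation}
where $K$ is a diagonal kernel and $Z$ is a semimartingale whose differential characteristics are affine functions of $X$. For $K_i\equiv1$ one obtains the affine Markov processes of \cite{DFS} on $D$, that is, multi-type CBI processes. Fractional kernels give the variance process of the rough Heston model \cite{ER}, and counting processes $Z$ give the intensities of Hawkes processes. The general theory was developed in \cite{ALP,AJ,BLP}. Although $X$ is usually not Markov, its Laplace functional is given by a Riccati--Volterra equation, which involves a branching mechanism $\Psi$ and an immigration mechanism $\Phi$.

Jin, Kremer and R\"udiger \cite{JKR} asked under which conditions an affine process converges in law. We study their question for the whole class \eqref{eq:sve}. The closest earlier results are the following.
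\begin{itemize}
\item For $m=1$ and $K\equiv1$, Pinsky \cite{Pinsky} found the criterion $\int_{0+}\Phi/\Psi<\infty$; see \cite[Theorem 3.20]{Li} for a proof. Criteria for other Markov branching models with immigration are given in \cite{Kaplan,HKMPR}.
\item For affine Markov processes on $\R_{\ge0}^m\times\R^n$, it is shown in \cite{JKR} that a stable drift matrix and a logarithmic moment of the immigration are sufficient. Rates of convergence were obtained in \cite{FJR}.
\item For Volterra processes without jumps, Friesen and Jin \cite{FJ} proved convergence under integrability conditions on a resolvent of the kernel. Related results can be found in \cite{JPS,GP,FGW}.
\item Br\'emaud and Massouli\'e \cite{BM} constructed critical Hawkes processes without immigration for certain power-law kernels. Kirchner \cite{Kirchner} gave a necessary condition for their existence and conjectured that it is sufficient.
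\end{itemize}
To our knowledge, no necessary and sufficient condition has been available for \eqref{eq:sve} with a general kernel, even for $m=1$.

Our main result, Theorem \ref{thm:main}, gives such a condition in every dimension. Consider for instance $m=1$, $\Phi\neq0$ and $\Psi>0$ on $(0,\infty)$. Let $p$ be the L\'evy density of the Bernstein function $1/\widehat K$, and put
\[
\lambda(t)=\Psi^{-1}(p(t)),\qquad\Lambda(y)=\int_0^y\frac{\Phi(u)}{\Psi(u)}\,\dd u.
\]
In the normalization of Section 2, the criterion is
\[
\Lambda(1)<\infty\quad\text{and}\quad\int_1^\infty\Big(\Phi(\lambda(t))+t\,p(t)\Lambda(\lambda(t))\Big)\dd t<\infty .
\]
The first condition is Pinsky's. The second is caused by the memory, and it changes the answer in both the subcritical and the critical case. Our second result, Theorem \ref{thm:hawkes}, concerns equilibria which are sustained by memory alone, with no immigration. It settles the existence problem for critical multi-type Hawkes processes with arbitrary kernels.

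Section 2 contains the definitions and the statements. In Section 3 we prove upper and lower bounds for the solution of the Riccati--Volterra equation at large times. The main theorem and its corollaries are derived in Section 4, and Section 5 treats Hawkes processes.

\section{Preliminaries and main results}

\subsection{Notation}
Let $I=\{1,\dots,m\}$. Vectors are ordered componentwise, $|u|=\sum_i|u_i|$, the unit vectors are $e_j$, and $\one=\sum_je_j$. We denote by $\mathbb M_m^-$ the set of real $m\times m$ matrices whose eigenvalues have negative real parts, and by $\mathcal C$ the set of continuous functions from $[0,\infty)$ to $D$. Functions on $[0,\infty)$ are extended by zero to negative arguments, and $*$ denotes convolution. We write $f\asymp g$ if $C^{-1}g\le f\le Cg$ for some constant $C$.

\subsection{Affine Volterra processes}
We use the parameters of \cite{JKR} for the state space $D$.

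\begin{defn}
The parameters $(c,b,\beta,\nu,\mu)$ are \emph{admissible} if $c,b\in D$, if $\nu,\mu_1,\dots,\mu_m$ are measures on $D\setminus\{0\}$ with
\[
\int(1\wedge|\xi|)\,\nu(\dd\xi)<\infty,\qquad\int\Big(|\xi|\wedge|\xi|^2+\sum_{k\ne i}\xi_k\Big)\mu_i(\dd\xi)<\infty,
\]
and if $\beta\in\R^{m\times m}$ satisfies $\beta_{ki}\ge\int\xi_k\,\mu_i(\dd\xi)$ for $k\neq i$.
\end{defn}

For $u\in D$ set
\begin{align*}
\Psi_i(u)&=-(\beta^\top u)_i+c_iu_i^2+\int\big(\ee^{-\langle u,\xi\rangle}-1+\langle u,\xi\rangle\big)\mu_i(\dd\xi),\\
\Phi(u)&=\langle b,u\rangle+\int\big(1-\ee^{-\langle u,\xi\rangle}\big)\nu(\dd\xi).
\end{align*}
The function $\Phi$ is nondecreasing, concave and subadditive. Each $\Psi_i$ is convex and $C^1$, with $\Psi_i(0)=0$. Directly from the formula, $\Psi(u)\ge-\beta^\top u$ and
\begin{align}
&\Psi_i(u)\ge\Psi_i(u')\quad\text{if }u\le u'\text{ and }u_i=u_i',\label{eq:qm}\\
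&\Psi(u+u')\ge\Psi(u)+\Psi(u').\label{eq:super}
\end{align}

Let $K=\operatorname{diag}(K_1,\dots,K_m)$, where each $K_i$ is completely monotone, locally integrable and not identically zero. By \cite[Theorem 7.3]{SSV}, the Laplace transform of $K_i$ satisfies
\begin{equation}\label{eq:phi}
1/\widehat K_i(z)=\kappa_i+d_iz+\int_0^\infty(1-\ee^{-zs})\,p_i(s)\,\dd s,
\end{equation}
with $\kappa_i,d_i\ge0$ and a completely monotone L\'evy density $p_i$. Either $p_i\equiv0$ and $d_i>0$, or $p_i$ is positive, strictly decreasing and log-convex. We put
\[
\bar p_i(t)=\int_t^\infty p_i(s)\,\dd s,\qquad n_i(t)=d_i+\int_0^ts\,p_i(s)\,\dd s>0,
\]
and $L_i(\dd t)=d_i\delta_0(\dd t)+(\kappa_i+\bar p_i(t))\dd t$, so that $L_i*K_i=1$. The Markov case is $p_i\equiv0$. For $K_i(t)=t^{\alpha-1}/\Gamma(\alpha)$ with $0<\alpha<1$, we have $\kappa_i=d_i=0$, and $p_i(t)$ is a multiple of $t^{-1-\alpha}$.

For $\omega\ge0$, let $K^\omega$ be the diagonal kernel with Laplace transforms $1/(\omega+1/\widehat K_i)$. Its diagonal entries are again completely monotone, hence positive. Let $U$ solve $U=K+(K\beta^\top)*U$. For large $\omega$, the identity $U=K^\omega+(K^\omega(\omega+\beta^\top))*U$ shows that $U\ge K^\omega$ entrywise. The function $U$ is locally integrable and continuous on $(0,\infty)$, and it belongs to $L^2_{\rm loc}$ if $K$ does; see \cite[Section 2.2]{FJ}.

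\begin{lem}\label{lem:riccati}
For $f\in\mathcal C$, the Riccati--Volterra equation
\begin{equation}\label{eq:riccati}
v=K*\big(f-\Psi(v)\big)
\end{equation}
has a unique solution $v=v(\cdot,f)\in\mathcal C$. It is nondecreasing in $f$ and depends continuously on $f$, locally uniformly in time. Moreover $v\le U*f$, and $v_i(t)>0$ unless $f_i$ vanishes on $[0,t]$.
\end{lem}

\begin{proof}
Fix $T$, and let $M$ bound $|U*f|$ on $[0,T]$. By \eqref{eq:qm}, the map $G(u)=\omega u-\Psi(u)$ is nondecreasing on $[0,M]^m$ for large $\omega$. On this set $0\le G(u)\le(\omega+\beta^\top)u$. Equation \eqref{eq:riccati} is equivalent to $v=K^\omega*(f+G(v))$. The Picard iterates starting from $0$ increase, stay below $U*f$, and are monotone in $f$. The first iterate is $K^\omega*f$. As $G$ is locally Lipschitz, Gronwall's lemma gives convergence, uniqueness and continuous dependence.
\end{proof}

For very singular kernels, \eqref{eq:sve} only defines a random measure. We therefore adopt the transform formula as the definition.

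\begin{defn}
A $D$-valued random measure $X$ on $[0,\infty)$ is an \emph{affine Volterra process} with initial value $x\in D$ if, for all $T>0$ and $f\in\mathcal C$,
\begin{equation}\label{eq:affine}
\begin{gathered}
\E\exp\Big\{-\int_{[0,T]}\langle f(T-s),X(\dd s)\rangle\Big\}=\ee^{-\Xi_T(f)},\\
\Xi_T(f):=\int_0^T\Phi(v(t,f))\,\dd t+\big\langle x,(L*v(\cdot,f))(T)\big\rangle .
\end{gathered}
\end{equation}
Fix a continuous probability density $\zeta$ supported in $[0,1]$ and let $\zeta_\eps=\eps^{-1}\zeta(\cdot/\eps)$. We call $X$ \emph{regular} if $X(\dd t)=X_t\,\dd t$ and, for every $t>0$, $\int\zeta_\eps(s-t)X_s\,\dd s\to X_t$ in probability as $\eps\to0$.
\end{defn}

\begin{rem}
Formula \eqref{eq:affine} is the transform formula for \eqref{eq:sve} established, under the respective assumptions, in \cite{DFS,ALP,AJ,BLP}. Solutions with right-continuous paths are regular.

A random measure satisfying \eqref{eq:affine} exists for all admissible parameters, by the usual construction of branching processes (cf. \cite[Chapters 1 and 2]{Li}). Indeed, if $c=0$ and the $\mu_i$ are finite, then for large $\omega$ each $G_i$ has the same form as $\Phi$. The Picard iterates, and hence $\Xi_T$, are then Laplace exponents of infinitely divisible random measures. A general $\Psi$ is a locally uniform limit of such mechanisms with the same $\beta$.
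\end{rem}

\emph{Normalization.} Formula \eqref{eq:affine} does not change if we remove $\kappa_i$ from \eqref{eq:phi} and replace $b_i$ by $b_i+\kappa_ix_i$ and $\beta_{ii}$ by $\beta_{ii}-\kappa_i$. \emph{We assume from now on that this has been done, so that $\kappa=0$.}

Write $i\to k$ if $i\ne k$ and $\beta_{ki}>0$. Let $A_j$ consist of $j$ and of all $i$ for which there is a chain $i\to\dots\to j$. Type $j$ is \emph{accessible} if $\Phi(e_i)>0$ for some $i\in A_j$. If the inaccessible types start from zero, they vanish identically and can be deleted.

\begin{lem}\label{lem:access}
Let $M>0$. There is a constant $C$ such that every $u\in[0,M]^m$ with $\Psi(u)\ge0$ satisfies $u_j\le Cu_i$ for all $j\in I$ and $i\in A_j$. If all types are accessible, then also $|u|\le C\Phi(u)$.
\end{lem}

\begin{proof}
Let $i\to k$. The function $y\mapsto\Psi_i(y e_k)$ is convex and nonincreasing, with derivative $-\beta_{ki}<0$ at zero. Hence $\Psi_i(ye_k)\le-c'y$ on $[0,M]$ for some $c'>0$. By Lipschitz continuity and \eqref{eq:qm}, $0\le\Psi_i(u)\le C'u_i-c'u_k$. Iterate along chains, and use $\Phi(u)\ge u_i\Phi(Me_i)/M$.
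\end{proof}

\subsection{The inverse of the branching mechanism}
Consider the condition
\begin{equation}\label{N}\tag{N}
\text{there is no $u\in D\setminus\{0\}$ with }\Psi(u)\le0 .
\end{equation}
It holds if $\beta\in\mathbb M^-_m$, and it allows critical $\beta$. For $m=1$ it means that $\Psi>0$ on $(0,\infty)$. The inverse of $\Psi$ is studied in \cite{CM1,CM2}. We include a proof of the facts that we need.

\begin{lem}\label{lem:inverse}
Assume \eqref{N}. For each $q\in D$ there is a unique $\Psi^{-1}(q)\in D$ with $\Psi(\Psi^{-1}(q))=q$. The map $\Psi^{-1}$ is continuous, nondecreasing, concave and subadditive. The function $\gamma_j(q):=(\Psi^{-1}(qe_j))_j$ is an increasing concave bijection of $[0,\infty)$. Let $\psi_j$ be its inverse and $z^j(y):=\Psi^{-1}(\psi_j(y)e_j)$. Then
\begin{equation}\label{eq:z}
z^j_j(y)=y,\qquad\Psi(z^j(y))=\psi_j(y)e_j,
\end{equation}
$z^j$ is continuous and nondecreasing, and $z^j(y)/y$ is nonincreasing.
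\end{lem}

\begin{proof}
We first prove a comparison principle: if $\Psi_i(u)\le\Psi_i(u')$ whenever $u_i>u_i'$, then $u\le u'$. Let $w=(u-u')^+$. If $w_i>0$, then \eqref{eq:super} and \eqref{eq:qm} give
\[
\Psi_i(u')+\Psi_i(w)\le\Psi_i(u'+w)\le\Psi_i(u)\le\Psi_i(u').
\]
If $w_i=0$, then $\Psi_i(w)\le0$ by \eqref{eq:qm}. Thus $\Psi(w)\le0$, and $w=0$ by \eqref{N}.

The set $E_q=\{u\in D:\Psi(u)\le q\}$ is compact. Otherwise, by convexity, a limit point of $u/|u|$ with $u\in E_q$ and $|u|\to\infty$ would violate \eqref{N}. Let $u$ maximize $|u|$ on $E_q$. If $\Psi_i(u)<q_i$, then $u+\eps e_i\in E_q$ for small $\eps$, which is impossible. So $\Psi(u)=q$.

Uniqueness, monotonicity, concavity and subadditivity follow from the comparison principle, the convexity of $\Psi$ and \eqref{eq:super}. The compact sets $E_q$ shrink to $\{0\}$ as $q\to0$. This gives continuity at $0$, and subadditivity gives continuity everywhere. The concave function $\gamma_j$ is unbounded because $q\le\Psi_j(\gamma_j(q)e_j)$. Finally, for $0<s<1$, the comparison principle applied to $u=sz^j(y)$ and $u'=z^j(sy)$ gives $sz^j(y)\le z^j(sy)$.
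\end{proof}

Under \eqref{N} we define
\[
\varphi_j(y)=\Phi(z^j(y)),\qquad\Lambda_j(y)=\int_0^y\frac{\varphi_j(u)}{\psi_j(u)}\,\dd u,\qquad\lambda_j(t)=\gamma_j(p_j(t)).
\]
One may think of $\psi_j$ and $\varphi_j$ as the mechanisms of type $j$ when all other types evolve infinitely fast. For $m=1$ they are $\Psi$ and $\Phi$. The ratio $\varphi_j(y)/y$ is nonincreasing and $\psi_j(y)/y$ is nondecreasing, so $\Lambda_j$ is concave if it is finite. Consequently,
\begin{equation}\label{eq:scale}
\varphi_j(\gamma_j(aq))\le a\,\varphi_j(\gamma_j(q)),\qquad\Lambda_j(\gamma_j(aq))\le a\,\Lambda_j(\gamma_j(q)),\qquad a\ge1.
\end{equation}

\subsection{Main results}
We say that \emph{condition} (C) holds if \eqref{N} holds and, for every $j\in I$,
\begin{equation}\label{C}\tag{C}
\Lambda_j(1)<\infty\quad\text{and}\quad\int_1^\infty\Big(\varphi_j(\lambda_j(t))+t\,p_j(t)\Lambda_j(\lambda_j(t))\Big)\dd t<\infty .
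\end{equation}
For the necessity of (C) we assume that, for some constant $C$,
\begin{equation}\label{K}\tag{K}
\bar p_i(t)\le C\,t\,p_i(t)\qquad\text{for all }t\ge1\text{ and }i\in I.
\end{equation}
This holds if each $p_i$ vanishes, decays exponentially, or is regularly varying with index below $-1$. So it holds for constant, multi-exponential, fractional and gamma kernels. It excludes tails such as $p_i(t)\sim1/(t\log^2t)$.

Let $X^T$ be the random measure on $\R$ given by $X^T(B)=X((T+B)\cap[0,\infty))$.

\begin{thm}\label{thm:main}
Let $X$ be an affine Volterra process with admissible parameters and an arbitrary initial value $x\in D$. Suppose that all types are accessible.

\emph{(a)} If \emph{(C)} holds, then $X^T$ converges in law as $T\to\infty$, for the vague topology, to a stationary random measure $X^\infty$. The limit does not depend on $x$. For $f\in\mathcal C$ with compact support,
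\[
\E\exp\Big\{-\int_{(-\infty,0]}\langle f(-s),X^\infty(\dd s)\rangle\Big\}=\exp\Big\{-\int_0^\infty\Phi(v(t,f))\,\dd t\Big\}.
\]
If $X$ is regular, then the finite-dimensional distributions of $(X_{T+t})_t$ converge as well. In particular, $X_T$ has a limiting distribution.

\emph{(b)} If \emph{(C)} fails and \eqref{K} holds, then $|X([T-1,T])|\to\infty$ in probability. If in addition $X$ is regular and $K\in L^2_{\rm loc}$, then $|X_T|\to\infty$ in probability.
\end{thm}

The independence of $x$ refers to the normalized parameters. For the original ones the limit depends on $x$ through $b_i+\kappa_ix_i$, in agreement with \cite{FJ}.

\begin{cor}[subcritical case]\label{cor:sub}
Let all types be accessible and $\beta\in\mathbb M_m^-$. Put $\ell_j(y)=\log(1+y)$ if $p_j\equiv0$, and $\ell_j(y)=\int_1^\infty\min\{1,y\,p_j(t)\}\,\dd t$ otherwise. Then \emph{(C)} is equivalent to
\[
\int_{\{|\xi|>1\}}\ell_j\Big(\sum_{i\in A_j}\xi_i\Big)\nu(\dd\xi)<\infty\qquad\text{for all }j\in I.
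\]
\end{cor}

\begin{cor}[fractional kernels]\label{cor:frac}
Let all types be accessible and $K_i(t)=t^{\alpha_i-1}/\Gamma(\alpha_i)$ with $0<\alpha_i<1$. Then \emph{(C)} holds if and only if \eqref{N} holds and
\[
\int_1^\infty\Phi\Big(\Psi^{-1}\big(t^{-1-\alpha_1},\dots,t^{-1-\alpha_m}\big)\Big)\dd t<\infty .
\]
\end{cor}

For $K_i\equiv1$, Corollary \ref{cor:sub} gives back the logarithmic moment condition of \cite{JKR} on $\R^m_{\ge0}$, together with its converse. The same condition applies to gamma kernels. For the fractional kernel of order $\alpha$, however, $\ell_j(y)\asymp y^{1/(1+\alpha)}$ for large $y$.

As a critical example, take $m=1$, $\Psi(u)=u^a$ and $\Phi(u)=u^q$, with $1<a\le2$ and $0<q\le1$. The Markov process converges if and only if $a<1+q$. The fractional process converges if and only if $a<q(1+\alpha)$.

We do not treat real-valued components, and we do not know whether \eqref{K} can be dropped from part (b).

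We now turn to processes without immigration. Let $h=(h_{ik})$ be a matrix of nonnegative integrable functions on $(0,\infty)$, with no further regularity. Suppose that $H=\int h$ is irreducible with spectral radius one. A \emph{critical Hawkes process} is a stationary $m$-type point process $N$ on $\R$ such that $\sum_iN_i$ is simple, the mean intensity $\rho\in D$ is finite and nonzero, and the stochastic intensity with respect to its own history is $\int_{(-\infty,t)}h(t-s)N(\dd s)$. Necessarily $H\rho=\rho$. Write $\tilde h(\xi)=\int\ee^{-\mathrm i\xi t}h(t)\,\dd t$.

\begin{thm}\label{thm:hawkes}
A critical Hawkes process with kernel $h$ exists if and only if
\begin{equation}\label{eq:hawkes}
\int_0^1\frac{\dd\xi}{|\det(\mathrm{Id}-\tilde h(\xi))|^2}<\infty .
\end{equation}
In that case there is one for every nonzero $\rho\in D$ with $H\rho=\rho$.
\end{thm}

For $m=1$, Kirchner \cite{Kirchner} showed that existence forces the random walk with step characteristic function $|\tilde h|^2$ to be transient, and conjectured the converse. Take $h(t)=\alpha(1+t)^{-1-\alpha}$ with $0<\alpha<1$. Near zero, both $|1-\tilde h(\xi)|$ and $1-|\tilde h(\xi)|^2$ are of order $|\xi|^\alpha$. So the walk is transient, whereas \eqref{eq:hawkes} holds only for $\alpha<1/2$. The conjecture therefore fails for $1/2\le\alpha<1$, and the range of exponents in \cite{BM} is optimal.

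The proof of Theorem \ref{thm:main} is organized as follows. As in \cite{JKR}, the task is to decide whether $\int_0^\infty\Phi(v)$ is finite. Here $v$ need not decay exponentially, and it is not described by the linearized equation. We compare it with explicit functions by a maximum principle.

Two effects slow down the decay of $v_j$. The first is a single long memory step from the region where $v$ is large. It keeps $v_j(t)$ near the level $\lambda_j(t)$, at which $\psi_j$ balances $p_j(t)$; a similar balance governs branching stable processes \cite{LS}. The second is the accumulation of short steps, which acts as a drift equal to a truncated mean $n_j$. For the upper bound we add the times that these two effects need to reach a given level, and then we add over the types. For the lower bound we treat each effect separately.

\section{Large time behavior of the function $v(t,f)$}

Throughout this section all types are accessible.

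\subsection{A maximum principle}
The following lemma requires no differentiability of $v$.

\begin{lem}\label{lem:mp}
Let $v=v(\cdot,f)$, $i\in I$ and $t>0$. Let $\chi:[0,\infty)\to\R$ be bounded and piecewise continuous, with $\chi(s)=\theta s$ for small $s$. If $v_i(t-s)-v_i(t)\le\chi(s)$ for all $s\ge0$, then
\[
\Psi_i(v(t))-f_i(t)\le d_i\theta+\int_0^\infty\chi(s)p_i(s)\,\dd s .
\]
The same holds with both inequalities reversed.
\end{lem}

\begin{proof}
Let $S$ be the subordinator with Laplace exponent $\phi=1/\widehat K_i$. Its potential measure is $K_i(s)\,\dd s$. With $g=f_i-\Psi_i(v)$, equation \eqref{eq:riccati} reads $v_i(t)=\int_0^\infty\E g(t-S_r)\,\dd r$. Hence, as $\eps\to0$,
\[
v_i(t)-\E v_i(t-S_\eps)=\int_0^\eps\E g(t-S_r)\,\dd r=\eps g(t)+o(\eps).
\]
The measures $\eps^{-1}(1-\ee^{-s})\,\mathbb P(S_\eps\in\dd s)$ have Laplace transforms converging to $\phi(z+1)-\phi(z)$ for all $z\ge0$. So they converge weakly to $d_i\delta_0+(1-\ee^{-s})p_i(s)\,\dd s$. Integrating the bounded function $\chi(s)/(1-\ee^{-s})$ gives $\eps^{-1}\E\chi(S_\eps)\to d_i\theta+\int\chi p_i$.
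\end{proof}

\subsection{The upper bound}
For $r,A>0$, let $\mathcal C_{r,A}$ be the set of $f\in\mathcal C$ which vanish on $[r,\infty)$ and satisfy $\int|f|\le A$.

\begin{prop}\label{prop:upper}
Assume \emph{(C)} and let $r,A>0$. There are constants $t_*,V$ and a nonincreasing function $\bar v:[t_*,\infty)\to D$ with $\int_{t_*}^\infty(|\bar v|+\Phi(\bar v))<\infty$ such that, for all $f\in\mathcal C_{r,A}$,
\[
\int_0^\infty|v(t,f)|\,\dd t\le V\qquad\text{and}\qquad v(t,f)\le\bar v(t)\quad\text{for }t\ge t_*.
\]
\end{prop}

\begin{proof}
Let $f\in\mathcal C_{r,A}$ and $v=v(\cdot,f)$. No constant below depends on $f$.

\textit{Step 1: There is $M$ such that $v\le M\one$ on $[2r,\infty)$.}
Since $v\le U*f$, there is $M_0$ with $\int_0^{3r}|v|\le M_0$ and $|v|\le M_0$ on $[2r,3r]$. Choose $q>0$ so large that $u:=\Psi^{-1}(q\one)\ge M_0\one$ and $q\ge M_0\,p_i(r)$ for all $i$.

Suppose that, for some $T$, the maximum $\vartheta$ of $v_i(t)/u_i$ over $i\in I$ and $t\in[2r,T]$ exceeds one. It is attained at some $(i,t)$ with $t>3r$. Lemma \ref{lem:mp} with $\chi(s)=v_i(t-s)1_{\{s>t-2r\}}$ gives $\Psi_i(v(t))\le M_0\,p_i(r)\le q$. But \eqref{eq:qm} and convexity give $\Psi_i(v(t))\ge\Psi_i(\vartheta u)\ge\vartheta q$. This contradiction shows that we may take $M=\max_iu_i$.

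\textit{Step 2: A comparison in terms of levels.}
Let $V\ge1$ be so large that $2Vp_j(1)\ge\psi_j(M)$ whenever $p_j\not\equiv0$. For $0<y\le M$ define $\tau_j(y)\ge1$ by
\[
2Vp_j(\tau_j(y))=\psi_j(y),
\]
with $\tau_j\equiv1$ if $p_j\equiv0$. Put
\begin{equation}\label{eq:tj}
t_j(y)=2r+2\tau_j(y)+10\int_y^M\frac{n_j(\tau_j(w/2))}{\psi_j(w/2)}\,\dd w .
\end{equation}
The function $t_j$ is continuous and strictly decreasing. It tends to infinity as $y\to0$, since $\psi_j(y)\le Cy$ near zero.

Suppose that $\int_0^T|v|\le V$. We claim that, for all $y_1,\dots,y_m\in(0,M]$,
\begin{equation}\label{eq:claim}
v(t)\le\sum_{j}z^j(y_j)\qquad\text{whenever}\qquad\sum_jt_j(y_j)\le t\le T .
\end{equation}
The set of such $(y_1,\dots,y_m,t)$ is compact. If the claim fails, the ratio $v_i(t)/\sum_jz_i^j(y_j)$ attains a maximum $\vartheta>1$ over this set and over $i\in I$. Fix a maximizer, and write $u=\sum_jz^j(y_j)$. Then $v(t)\le\vartheta u$, with equality in coordinate $i$. By \eqref{eq:qm}, convexity, \eqref{eq:super} and \eqref{eq:z},
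\begin{equation}\label{eq:lowerPsi}
\Psi_i(v(t))\ge\Psi_i(\vartheta u)\ge\vartheta\,\Psi_i(u)\ge\vartheta\,\psi_i(y_i).
\end{equation}

We drop the index $i$ from $y_i,\psi_i,p_i,n_i$, and put $\tau=\tau_i(y)$ and $\ell=10\,y\,n(\tau)/\psi(y)$. For $0\le s\le\tau$, let $y(s)$ be the largest $w\in[y,M]$ with $t_i(y)-t_i(w)\le s$. Then
\begin{equation}\label{eq:incr}
v_i(t-s)-v_i(t)\le\vartheta\,(y(s)-y).
\end{equation}
Indeed, if $y(s)<M$, we may replace $(y_i,t)$ by $(y(s),t-s)$ in the definition of $\vartheta$ and use $z_i^i(w)=w$. If $y(s)=M$, we use $t-s\ge2r$, Step 1, and $v_i(t)\ge\vartheta y$.

We bound $y(s)$ in two ways. The integrand in \eqref{eq:tj} is nonincreasing, so the last term of \eqref{eq:tj} gives $s\ge(\ell/y)(\min\{y(s),2y\}-y)$. Thus
\[
y(s)-y\le ys/\ell\qquad\text{for }s<\ell .
\]
The middle term of \eqref{eq:tj} gives $\tau_i(y(s))\ge\tau-s/2$. If $p\not\equiv0$, then the convexity of $\psi$ and the log-convexity of $p$ yield
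\[
\frac{y(s)}{y}\le\frac{\psi(y(s))}{\psi(y)}\le\frac{p(\tau-s/2)}{p(\tau)}\le\frac{p(s/2)}{p(s)},\qquad0<s\le\tau .
\]
By \eqref{eq:incr}, Lemma \ref{lem:mp} applies with
\[
\chi(s)=\begin{cases}\vartheta ys/\ell,&s<\ell,\ s\le\tau,\\ \vartheta y\,p(s/2)/p(s),&\ell\le s\le\tau,\\ v_i(t-s),&s>\tau.\end{cases}
\]
(If $p\equiv0$, use $v_i(t-s)$ in the middle case too.) We have $f_i(t)=0$, and
\[
\int_{\ell\wedge\tau}^\tau p(s/2)\,\dd s\le\frac1\ell\int_0^\tau s\,p(s/2)\,\dd s\le\frac{4n(\tau)}{\ell}.
\]
Therefore
\[
\Psi_i(v(t))\le\frac{5\vartheta y\,n(\tau)}{\ell}+Vp(\tau)\le\frac{\vartheta+1}{2}\,\psi(y).
\]
This contradicts \eqref{eq:lowerPsi}, and \eqref{eq:claim} is proved.

\textit{Step 3: Choice of $V$.}
Let $a_j$ be the inverse function of $t_j$, and set
\[
t_*=m\max_jt_j(M),\qquad\bar v(t)=\sum_jz^j(a_j(t/m)),\quad t\ge t_*.
\]
By \eqref{eq:claim}, $v\le\bar v$ on $[t_*,T]$ as long as $\int_0^T|v|\le V$. The subadditivity of $\Phi$ and Lemma \ref{lem:access} give
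\[
\int_{t_*}^\infty\big(|\bar v|+\Phi(\bar v)\big)\le C\sum_j\int_0^M\varphi_j(y)\,(-\dd t_j(y)),
\]
where $C$ does not depend on $V$. We estimate the two parts of $\dd t_j$ by means of \eqref{eq:scale}. First,
\[
\int_0^M\varphi_j(y)\,(-\dd\tau_j(y))\le\int_1^\infty\min\big\{\varphi_j(M),\,2V\varphi_j(\lambda_j(s))\big\}\,\dd s .
\]
Second, for $s>1$ we have $s\le\tau_j(y)$ exactly when $y\le\gamma_j(2Vp_j(s))$. Using $\varphi_j(2y)\le2\varphi_j(y)$ and Fubini's theorem,
\begin{align*}
&\int_0^M\varphi_j(w)\frac{n_j(\tau_j(w/2))}{\psi_j(w/2)}\,\dd w\le4\int_0^M\frac{\varphi_j(y)}{\psi_j(y)}\,n_j(\tau_j(y))\,\dd y\\
&\qquad\le4n_j(1)\Lambda_j(M)+4\int_1^\infty s\,p_j(s)\min\big\{\Lambda_j(M),\,2V\Lambda_j(\lambda_j(s))\big\}\,\dd s .
\end{align*}
By (C) and dominated convergence, both bounds are finite and are $o(V)$ as $V\to\infty$. Also $t_*=o(V)$, because $s\,p_j(s)\to0$ as $s\to\infty$. Hence we can fix $V$ such that
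\[
M_0+mMt_*+\int_{t_*}^\infty|\bar v|<V .
\]
Then $\int_0^T|v|\le V$ implies $\int_0^T|v|<V$. By continuity in $T$, the integral never reaches $V$. This proves the proposition.
\end{proof}

\subsection{The lower bound}

\begin{prop}\label{prop:lower}
Suppose that \eqref{K} holds and \emph{(C)} fails. Let $c_0>0$. Let $\underline v$ be the componentwise infimum of all solutions $v(\cdot,f)$, $f\in\mathcal C$, which satisfy $v\ge c_0\one$ on $[1,3]$. Then $\int_2^\infty\Phi(\underline v)=\infty$.
\end{prop}

\begin{proof}
The function $\underline v$ is upper semicontinuous, hence measurable. By log-convexity and \eqref{K}, there is $C_1$ such that
\begin{equation}\label{eq:C1}
p_i(t-2)\le C_1p_i(t),\qquad\bar p_i(t-2)\le C_1t\,p_i(t),\qquad t\ge3,\ i\in I.
\end{equation}
Put $\eps_0=\min\{1,c_0/(2C_1)\}$. We call a continuous function $w:[2,\infty)\to[0,c_0]^m$ a \emph{subsolution} if for each $i\in I$ and $t>3$ there is $\theta\ge0$ with
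\begin{equation}\label{eq:subsol}
\begin{gathered}
w_i(t-s)\ge w_i(t)+\theta s\quad\text{for }0\le s\le t-2,\\
\Psi_i(w(t))\le\theta\,n_i(t-2)+\tfrac12c_0\,p_i(t).
\end{gathered}
\end{equation}

\textit{Step 1: If $w$ is a subsolution and $t|w(t)|\le\eps_0$ on $[2,T]$, then $\underline v\ge w$ on $[2,T]$.}
Let $v(\cdot,f)\ge c_0\one$ on $[1,3]$. By Lemma \ref{lem:riccati} it suffices to show, for every $\eta>0$, that $v:=v(\cdot,f+\eta\one)\ge w$ on $[2,T]$. Let $\vartheta$ be the largest number in $[0,1]$ with $v\ge\vartheta w$ on $[2,T]$, and suppose that $\vartheta<1$. Then $v_i(t)=\vartheta w_i(t)$ for some $i$ and some $t\in(3,T]$.

We apply the reversed form of Lemma \ref{lem:mp}, with $\chi(s)=\vartheta\theta s$ for $s\le t-2$ and $\chi(s)=v_i(t-s)-v_i(t)$ for $s>t-2$. Since $\int_1^2v_i(s)p_i(t-s)\,\dd s\ge c_0p_i(t)$, we obtain from \eqref{eq:C1} that
\begin{align*}
\Psi_i(v(t))-\eta&\ge\vartheta\theta\,n_i(t-2)+c_0p_i(t)-v_i(t)\bar p_i(t-2)\\
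&\ge\vartheta\theta\,n_i(t-2)+\tfrac12c_0p_i(t).
\end{align*}
On the other hand, $\Psi_i(v(t))\le\Psi_i(\vartheta w(t))\le\vartheta\Psi_i(w(t))$. This contradicts \eqref{eq:subsol}.

From now on we assume that $\int_2^\infty\Phi(\underline v)<\infty$, and we deduce (C).

\textit{Step 2: Condition \eqref{N} holds.}
Otherwise choose $u\neq0$ with $\Psi(u)\le0$ whose support is maximal. If $u_k>0$, $i\to k$ and $u_i=0$, then $\Psi_i(u)\le\Psi_i(u_ke_k)<0$. So $\Psi(u+\eps e_i)\le0$ for small $\eps$, contrary to maximality. Thus the support of $u$ contains $A_k$ whenever it contains $k$, and $\Phi(u)>0$ by accessibility.

For small $\eps$, the function $w(t)=\eps u/t$ is a subsolution with $\theta=0$, and $t|w(t)|\le\eps_0$. By Step 1 and concavity, $\Phi(\underline v(t))\ge\eps\Phi(u)/t$, which is not integrable.

\textit{Step 3: Removing the restriction $t|w(t)|\le\eps_0$.}
Fix $j$. By Lemma \ref{lem:access}, $\varphi_j(y)\ge c_1|z^j(y)|$ for $y\le1$, with some $c_1>0$. Choose $T_0\ge4$ with $\int_{T_0/2}^\infty\Phi(\underline v)<c_1\eps_0/2$. Then choose $y_0\in(0,1]$ with $|z^j(y_0)|\le c_0$ and $T_0|z^j(y_0)|<\eps_0$. We claim that
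\begin{equation}\label{eq:scalar}
\int_2^\infty\varphi_j(a(t))\,\dd t<\infty
\end{equation}
whenever $a$ is nonincreasing, $a(2)\le y_0$, and $w=z^j\circ a$ is a subsolution.

Suppose that there is a first time $T$ with $T|w(T)|=\eps_0$. Then $T>T_0$, and Step 1 gives
\[
\int_{T/2}^T\Phi(\underline v)\ge\frac T2\,c_1|w(T)|=\frac{c_1\eps_0}{2},
\]
which is impossible. So Step 1 applies on all of $[2,\infty)$, and \eqref{eq:scalar} follows. Note that, by \eqref{eq:z}, condition \eqref{eq:subsol} holds for $i\neq j$ with $\theta=0$. It only has to be checked for $i=j$.

\textit{Step 4: The two integral tests.}
First take $a(t)=\gamma_j(\eps p_j(t))$ with small $\eps>0$. Then $\psi_j(a(t))=\eps p_j(t)$, so \eqref{eq:subsol} holds with $\theta=0$. By \eqref{eq:scalar} and \eqref{eq:scale}, we get $\int_1^\infty\varphi_j(\lambda_j(t))\,\dd t<\infty$.

Next, let
\[
\tilde n(y)=d_j+\int_0^\infty s\,p_j(s)\,1_{\{\eps_0p_j(s)\ge\psi_j(y)\}}\,\dd s,\qquad y>0.
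\]
This function is finite, continuous and nonincreasing. After decreasing $y_0$ we may assume that $\tilde n(y_0)>0$. Define $a$ by
\[
t-2=\int_{a(t)}^{y_0}\frac{\tilde n(y)}{\psi_j(y)}\,\dd y .
\]
Then $a$ decreases to zero, and it is convex because $-a'=\psi_j(a)/\tilde n(a)$ is nonincreasing in $t$. So the first part of \eqref{eq:subsol} holds with $\theta=-a'(t)$.

For the second part we distinguish two cases. If $\psi_j(a(t))\le\eps_0p_j(t-2)$, it follows from \eqref{eq:C1}. Otherwise $\tilde n(a(t))\le n_j(t-2)$, so that $\psi_j(a(t))=\theta\tilde n(a(t))\le\theta n_j(t-2)$. Hence \eqref{eq:scalar} holds, that is,
\[
\int_0^{y_0}\frac{\varphi_j(y)}{\psi_j(y)}\,\tilde n(y)\,\dd y=d_j\Lambda_j(y_0)+\int_0^\infty s\,p_j(s)\,\Lambda_j\big(y_0\wedge\gamma_j(\eps_0p_j(s))\big)\,\dd s<\infty .
\]
Since $\tilde n\ge\tilde n(y_0)>0$ on $(0,y_0]$, we get $\Lambda_j(1)<\infty$. By \eqref{eq:scale}, we also get $\int_1^\infty s\,p_j(s)\Lambda_j(\lambda_j(s))\,\dd s<\infty$. As $j$ was arbitrary, (C) holds, contrary to the hypothesis.
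\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) Let $f\in\mathcal C_{r,A}$ and $T\ge2t_*$. Proposition \ref{prop:upper} gives
\[
(L_i*v_i)(T)\le d_i\bar v_i(T)+V\bar p_i(T/2)+\bar v_i(T/2)\int_0^{T/2}\bar p_i(s)\,\dd s .
\]
The right-hand side tends to zero, because $\bar v$ is nonincreasing and integrable, so that $T\bar v(T/2)\to0$. Moreover $\int_T^\infty\Phi(v)\le\int_T^\infty\Phi(\bar v)\to0$. Therefore
\begin{equation}\label{eq:unif}
\Xi_T(f)\to\Xi_\infty(f):=\int_0^\infty\Phi(v(t,f))\,\dd t\qquad\text{uniformly in }f\in\mathcal C_{r,A}.
\end{equation}
For fixed $T$ we have $\Xi_T(\eps f)\to0$ as $\eps\to0$. By \eqref{eq:unif}, the same is true for $\Xi_\infty$.

Every compactly supported test function on $\R$ is of the form $f(-\cdot)$ after a shift, and the shift can be absorbed in $T$. So the Laplace functionals of $X^T$ converge to a limit which is continuous at zero. By the continuity theorem for random measures \cite[Chapter 4]{Kal}, $X^T$ converges in law. A limit of shifts is stationary.

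Now let $X$ be regular, $s_1,\dots,s_n\in(0,r)$ and $u_1,\dots,u_n\in D$ with $\sum_k|u_k|\le A$. For small $\eps$, the function $f_\eps(s)=\sum_k\zeta_\eps(s_k-s)u_k$ belongs to $\mathcal C_{r,A}$. For $T>r$, regularity gives
\[
\lim_{\eps\to0}\Xi_T(f_\eps)=-\log\E\exp\Big\{-\sum_k\langle u_k,X_{T-s_k}\rangle\Big\}.
\]
By \eqref{eq:unif}, these continuous functions of $(u_1,\dots,u_n)$ converge locally uniformly as $T\to\infty$. Hence the finite-dimensional distributions converge.

(b) Take $f\in\mathcal C$ supported in $[0,1/2]$, with no component identically zero. By Lemma \ref{lem:riccati}, $v(\cdot,f)\ge c_0\one$ on $[1,3]$ for some $c_0>0$. Proposition \ref{prop:lower} gives $\Xi_T(f)\to\infty$. So $|X([T-1,T])|\to\infty$ in probability.

Finally, let $X$ be regular and $K\in L^2_{\rm loc}$. Take $f(s)=\eta\,\zeta_\eps(1/2-s)\one$ with $\eps<1/2$ and $\eta>0$. Put $\Psi^0(u)=\Psi(u)+\beta^\top u$. Then $v=U*f-U*\Psi^0(v)$. For every $\delta>0$ there is $C_\delta$ with $|\Psi^0(u)|\le\delta|u|+C_\delta|u|^2$.

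The following bounds are uniform in $\eps$. On $[1,3]$ we have $U*f\ge c\eta\one$ with $c>0$. Since $0\le v\le U*f$, we have $\|v\|_{L^2[0,3]}\le C\eta$, and $|v|\le C\eta$ on $[3/4,3]$. Splitting the convolution at $3/4$, and using that $U$ is bounded on $[1/4,3]$, we obtain
\[
|U*\Psi^0(v)|\le C'(\delta\eta+C_\delta\eta^2)\qquad\text{on }[1,3].
\]
Choose $\delta$ and then $\eta$ small. Then $v\ge c_0\one$ on $[1,3]$, with $c_0=c\eta/2$ independent of $\eps$. Letting $\eps\to0$ in \eqref{eq:affine}, we conclude from Proposition \ref{prop:lower} that
\[
\E\,\ee^{-\eta|X_{T-1/2}|}\le\exp\Big\{-\int_2^T\Phi(\underline v)\Big\}\to0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:sub} and \ref{cor:frac}]
Assume \eqref{N}. Fix $j$ with $p_j\not\equiv0$ and drop the index. The function $\varrho=-p'/p$ is nonincreasing, and the concavity of $\gamma$ gives $-\lambda'\le\lambda\varrho$ almost everywhere. Substituting $u=\lambda(s)$ in the definition of $\Lambda$ and using Fubini's theorem, we obtain
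\[
\Lambda(\lambda(1))+\int_1^\infty t\,p(t)\Lambda(\lambda(t))\,\dd t\le\int_1^\infty\varphi(\lambda(s))B(s)\,\dd s,
\]
where
\[
B(s)=\frac{\lambda(s)\varrho(s)}{p(s)}\Big(1+\int_1^st\,p(t)\,\dd t\Big).
\]
So, if $B$ is bounded, the conditions in (C) for type $j$ reduce to
\begin{equation}\label{eq:T2}
\int_1^\infty\varphi(\lambda(s))\,\dd s<\infty.
\end{equation}

For fractional kernels, \eqref{eq:T2} and Lemma \ref{lem:access} show that the nonincreasing function $\lambda$ is integrable, so $\lambda(s)\le C/s$. Also $\varrho(s)\le2/s$ and $1+\int_1^st\,p(t)\,\dd t\le Cs^2p(s)$. Thus \eqref{eq:T2} implies that $B$ is bounded. Corollary \ref{cor:frac} now follows from \eqref{eq:scale} and from the monotonicity and subadditivity of $\Phi\circ\Psi^{-1}$.

Let $\beta\in\mathbb M_m^-$. The matrix $-(\beta^\top)^{-1}$ is nonnegative, and its entry $(i,j)$ vanishes unless $i\in A_j$. From $\Psi(u)\ge-\beta^\top u$ we get \eqref{N} and $\Psi^{-1}(q)\le-(\beta^\top)^{-1}q$. Together with the concavity of $\gamma_j$ and Lemma \ref{lem:access}, this shows that, on bounded intervals,
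\[
\psi_j(y)\asymp y,\qquad\varphi_j(y)\asymp y+\int_{\{|\xi|>1\}}\min\Big\{1,\ y\sum_{i\in A_j}\xi_i\Big\}\nu(\dd\xi).
\]
If $p_j\equiv0$, the stated moment condition is therefore equivalent to $\Lambda_j(1)<\infty$. If $p_j\not\equiv0$, then $\lambda\asymp p$ on $[1,\infty)$, so it is equivalent to \eqref{eq:T2}. In that case $B$ is bounded, because $\varrho(s)\int_1^st\,p(t)\,\dd t\le\int_1^\infty t\,|p'(t)|\,\dd t<\infty$.
\end{proof}

\section{Critical Hawkes processes}

We use two classical facts \cite{Jacod,HO}. Let $g\ge0$ be locally integrable on $[-T,\infty)$. The point process on $(-T,\infty)$ with intensity $g(t)+\int_{(-T,t)}h(t-s)N(\dd s)$ is unique in law, and it is a Poisson cluster process. Thus, for $f\in\mathcal C$ with support in $[0,T]$,
\begin{equation}\label{eq:cluster}
\E\exp\Big\{-\int\langle f(-s),N(\dd s)\rangle\Big\}=\exp\Big\{-\int_0^T\langle w(t),g(-t)\rangle\,\dd t\Big\},
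\end{equation}
where $w_i=1-\exp\{-f_i-(h^\top*w)_i\}$. The construction in the second half of the proof follows the $L^2$ idea of \cite{BM}.

\begin{proof}[Proof of Theorem \ref{thm:hawkes}]
Fix a nonzero $\rho\in D$ with $H\rho=\rho$. It is strictly positive. Let $\bar h(t)=\int_t^\infty h$, and let $f\in\mathcal C$ have compact support. Put $q_i=-\log(1-w_i)-w_i\ge w_i^2/2$, so that
\begin{equation}\label{eq:w}
w-h^\top*w=f-q.
\end{equation}
For $g(t)=\bar h(T+t)\rho$, the exponent in \eqref{eq:cluster} is
\begin{equation}\label{eq:PT}
P_T(f):=\int_0^T\langle w(t),\bar h(T-t)\rho\rangle\,\dd t=\int_0^T\langle\rho,f-q\rangle\,\dd t,
\end{equation}
by \eqref{eq:w} and $H\rho=\rho$. Since $P_T(f)\ge0$, we have $q\in L^1$ and $w\in L^2$. Moreover,
\[
P_T(f)\to P(f):=\int_0^\infty\langle\rho,f-q\rangle\,\dd t .
\]

\textit{Necessity.} Let $N$ be a critical Hawkes process with mean intensity $\rho$, and let $f\ne0$. Given the history up to time $-T$, formula \eqref{eq:cluster} holds with $g(t)=\int_{(-\infty,-T]}h(t-s)N(\dd s)$. The mean of this random function is $\bar h(T+t)\rho$. Jensen's inequality and the limit $T\to\infty$ give
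\[
1>\E\exp\Big\{-\int\langle f(-s),N(\dd s)\rangle\Big\}\ge\ee^{-P(f)} .
\]
So $P(f)>0$. Taking Fourier transforms in \eqref{eq:w}, we get, almost everywhere,
\[
\det(\mathrm{Id}-\tilde h)\,\tilde w=\operatorname{adj}(\mathrm{Id}-\tilde h^\top)\,(\tilde f-\tilde q).
\]
The right-hand side is continuous. By the Perron--Frobenius theorem, $\operatorname{adj}(\mathrm{Id}-H^\top)=l\rho^\top$ for some $l\ne0$. So the value of the right-hand side at $\xi=0$ is $P(f)\,l\neq0$. Hence $|\det(\mathrm{Id}-\tilde h)|^{-1}\le C|\tilde w|$ near zero, and $\tilde w\in L^2$.

For $\xi\neq0$ we have $|\tilde h_{ik}(\xi)|<H_{ik}$ whenever $H_{ik}>0$. So $\tilde h(\xi)$ has spectral radius less than one, and the determinant does not vanish. This proves \eqref{eq:hawkes}.

\textit{Sufficiency.} Let $N^T$ be the process on $(-T,\infty)$ with $g(t)=\bar h(T+t)\rho$. Its mean intensity solves a renewal equation whose unique solution is the constant $\rho$. The processes $N^T$ are shifts of one another, and $0\le P(f)\le\int\langle\rho,f\rangle$. By \eqref{eq:PT}, $N^T$ therefore converges in law to a stationary point process $N$.

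Let $Q=\sum_{n\ge1}(h^\top)^{*n}$, and let $M^T$ be $N^T$ minus its compensator. For bounded $f\ge0$ with support in $[0,T]$, solving the linear equation for the intensity gives
\[
\int\big\langle f(-s),N^T(\dd s)-\rho\,\dd s\big\rangle=\int\big\langle(f+Q*f)(-s),M^T(\dd s)\big\rangle .
\]
So the variance of the left-hand side is at most $\sum_i\rho_i\|(f+Q*f)_i\|_{2}^2$.

The eigenvalues of $\tilde h$ lie in the closed unit disc. Hence $|\det(\mathrm{Id}-\theta\tilde h)|\ge\theta^m|\det(\mathrm{Id}-\tilde h)|$ for $0<\theta<1$. Applying Plancherel's theorem with $\theta h$ in place of $h$ and letting $\theta\uparrow1$, we find
\[
\|Q*f\|_2^2\le C\int W(\xi)\,|\tilde f(\xi)|^2\,\dd\xi,\qquad W:=\frac{\|\tilde h\|^2}{|\det(\mathrm{Id}-\tilde h)|^2}.
\]
By \eqref{eq:hawkes}, $W$ is locally integrable. It tends to zero at infinity by the Riemann--Lebesgue lemma. So the variances are bounded in $T$, and $N$ has mean intensity $\rho$.

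For $f=1_{[0,\eps]}\one$ we have $|\tilde f|\le C\eps$ and $\int|\tilde f|^2\le C\eps$, whence $\|Q*f\|_2^2=o(\eps)$. Thus the total number $Y$ of points of $N^T$ in an interval of length $\eps$ satisfies $\E Y(Y-1)=o(\eps)$, uniformly in $T$. By Fatou's lemma the same holds for $N$, so $\sum_iN_i$ is simple.

It remains to identify the intensity. Let $F$ be a bounded continuous function of finitely many integrals of continuous test functions with compact support in $(-\infty,a]$. Let $u$ be continuous with compact support in $[a,\infty)$, and put $u^h(s)=\int h(t-s)^\top u(t)\,\dd t$. The definition of $N^T$ gives
\[
\E\Big[F(N^T)\int\langle u,\dd N^T\rangle\Big]=\E\Big[F(N^T)\int\langle u^h,\dd N^T\rangle\Big]+o(1),\qquad T\to\infty.
\]
The function $u^h$ is continuous and integrable. Since the mean intensity is constant, the contribution of $u^h$ outside a large compact set is uniformly small in $L^1$. On compact sets the variance bound gives uniform integrability. We may therefore pass to the limit. By a monotone class argument, $N$ has stochastic intensity $\int_{(-\infty,t)}h(t-s)N(\dd s)$.
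\end{proof}

\end{document}
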